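\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\newtheorem{corab}[thmab]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\cost}{cost}

\title{Graph properties with few non-adaptive queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem, going back to Goldreich and Ron, of characterizing the properties of dense graphs that can be tested non-adaptively with about $1/\eps$ queries. We first determine all properties testable with $O(1/\eps)$ non-adaptive queries. Up to negligible changes there are eight nontrivial possibilities for each number of vertices, and every other nontrivial property requires $\Omega(\eps^{-1}\log(1/\eps))$ queries. We then allow logarithmic factors, and solve the problem for all properties from which some split graphs stay far. Such a property is either essentially a finite union of blow-up classes, and testable with $O(\eps^{-1}\log(1/\eps))$ queries, or it requires $\Omega(\eps^{-4/3})$ queries. This is a converse to a theorem of Avigad and Goldreich. As an application we find the exact order of the non-adaptive complexity of every blow-up class. We also show that the hypothesis on split graphs cannot be removed.
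\end{abstract}

\maketitle

\section{Introduction}

A single family of examples displays the behavior that this paper classifies. Suppose that we wish to distinguish graphs which are disjoint unions of at most $k$ cliques from graphs which are $\eps$-far from this property. We may query entries of the adjacency matrix, but must choose all queries before seeing any answer. The following facts can be found in the work of Goldreich and Ron \cite{GR}.
\begin{itemize}
\item For $k=2$, it suffices to make $O(1/\eps)$ queries.
\item For fixed $k\geq 3$, it suffices to make $\widetilde O(1/\eps)$ queries, where the tilde hides a power of $\log(1/\eps)$.
\item If the number of cliques is unrestricted, then the number of queries required is $\eps^{-4/3}$, up to logarithmic factors.
\end{itemize}
Our aim is to decide which graph properties behave like the first example, which behave like the second, and what can happen in between.

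The dense graph model was introduced by Goldreich, Goldwasser and Ron \cite{GGR}. The properties testable with a number of queries depending only on $\eps$ were characterized by Alon, Fischer, Newman and Shapira \cite{AFNS}, and in terms of graph limits by Lov\'asz and Szegedy \cite{LS}. For quantitative results see the survey \cite{GS} and the recent paper \cite{CSY}. These general theorems do not separate complexities as close together as the three above.

The study of the lowest complexities was begun in \cite{GR}. Avigad and Goldreich \cite{AG} proved that the blow-ups of any fixed graph can be tested with $\widetilde O(1/\eps)$ non-adaptive queries, and with $O(1/\eps)$ adaptive ones. Lower bounds for particular properties were given in \cite{GR} and by Hurwitz \cite{H}. Characterizing the properties of such low complexity is one of the open problems highlighted by Goldreich in \cite{G}. Our lower bounds apply to arbitrary graph properties, hereditary or not, and to testers with two-sided error.

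A \emph{graph property} $\cP$ consists of a nonempty set $\cP_n$ of graphs on $[n]$ for each $n$, closed under isomorphism. The distance between two graphs on $[n]$ is the fraction of the $n^2$ entries in which their adjacency matrices differ. An \emph{$\eps$-tester} accepts each graph of $\cP_n$ with probability at least $2/3$. It rejects with probability at least $2/3$ each graph which is \emph{$\eps$-far}, meaning at distance more than $\eps$ from $\cP_n$. \textbf{All testers in this paper are non-adaptive.} We set
\[
q_\cP(\eps)=\limsup_{n\to\infty}\ (\text{the least number of queries of an $\eps$-tester for }\cP_n).
\]
Two properties $\cP$ and $\cR$ are \emph{equivalent} if the Hausdorff distance between $\cP_n$ and $\cR_n$ tends to $0$. Equivalent properties have essentially the same complexity (Lemma~\ref{equiv}), so we classify properties up to equivalence.

Call a class of graphs \emph{elementary} if it is a nonempty union of some of the following four classes: the empty graphs, the complete graphs, the complete bipartite graphs, and the disjoint unions of two cliques. Parts are allowed to be empty, so there are eight elementary classes.

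\begin{thmab}\label{thmA}
For any graph property $\cP$, the following are equivalent:
\begin{enumerate}
\item $q_\cP(\eps)=O(1/\eps)$;
\item $\liminf_{\eps\to0}\ \eps\, q_\cP(\eps)/\log(1/\eps)=0$;
\item $\cP$ is equivalent to a property $\cR$ such that each $\cR_n$ consists either of all graphs on $[n]$, or of those in one elementary class.
\end{enumerate}
\end{thmab}

\begin{example}
Being a disjoint union of at most three cliques requires $\Omega(\eps^{-1}\log(1/\eps))$ queries. So does being a clique together with isolated vertices. In particular, the logarithmic factors in the non-adaptive testers of \cite{GR,AG} cannot all be removed.
\end{example}

A \emph{template} is a nonempty finite set of \emph{labels} with a symmetric function $H$ from pairs of labels to $\{0,1\}$. Diagonal entries may take either value. A graph $G$ is a \emph{blow-up} of $H$ if there is a map $\sigma$ from vertices to labels with $G(u,v)=H(\sigma u,\sigma v)$ for all $u\ne v$.

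A graph is \emph{split} if its vertices can be partitioned into a clique and an independent set. We say that $\cP$ \emph{avoids split graphs} if there is an $\eta>0$ such that, for every large $n$, some split graph on $[n]$ is $\eta$-far from $\cP_n$.

\begin{example}
Every hereditary property which omits some split graph $F$ avoids split graphs. Indeed, replace the clique vertices of $F$ by cliques and its other vertices by independent sets, all of nearly equal size. The result is split, and $\Omega(n^2)$ changes are needed to destroy all its induced copies of $F$. This covers every property closed under taking subgraphs, other than the class of all graphs, as such a property omits a clique.
\end{example}

\begin{thmab}\label{thmB}
For any graph property $\cP$ which avoids split graphs, the following are equivalent:
\begin{enumerate}
\item $q_\cP(\eps)=O(\eps^{-1}\log(1/\eps))$;
\item $\liminf_{\eps\to0}\ \eps^{4/3}q_\cP(\eps)=0$;
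\item for some $h$, the property $\cP$ is equivalent to a property $\cR$ such that each $\cR_n$ is the set of blow-ups on $[n]$ of a family of templates with at most $h$ labels.
\end{enumerate}
\end{thmab}

In particular, (3) characterizes testability with $\widetilde O(1/\eps)$ queries for these properties. Disjoint unions of cliques show that the exponent $4/3$ cannot be increased. The two theorems combine as follows.

\begin{corab}\label{corC}
\leavevmode
\begin{enumerate}
\item If $\cP$ avoids split graphs, then $q_\cP(\eps)$ is $\Theta(1/\eps)$, or $\Theta(\eps^{-1}\log(1/\eps))$, or $\Omega(\eps^{-4/3})$.
\item The class of blow-ups of a template has complexity $\Theta(1/\eps)$ if it is elementary, and $\Theta(\eps^{-1}\log(1/\eps))$ otherwise.
\end{enumerate}
\end{corab}

One might guess that blow-ups account for all nontrivial properties of complexity $\widetilde O(1/\eps)$. This is false, and the hypothesis of Theorem~\ref{thmB} is needed.

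\begin{thmab}\label{thmD}
The property of being split has complexity $\Theta(\eps^{-1}\log(1/\eps))$.
\end{thmab}

For the lower bounds we pass from the $n$-vertex graphs of $\cP$, with $n$ large, to a family of finite templates. A tester with few queries cannot detect certain modifications of a template, so the family must be closed under them. Repeating these modifications produces all graphs in the setting of Theorem~\ref{thmA}, and all split graphs in that of Theorem~\ref{thmB}, unless the family was very small to begin with.

\begin{remark}
Theorem~\ref{thmA} settles the non-adaptive problem at complexity $O(1/\eps)$ in full. At complexity $\widetilde O(1/\eps)$ we do not classify the properties which fail to avoid split graphs, although Remark~\ref{rest} restricts them. We do not address adaptive testers.
\end{remark}

\section{Graphons and limit sets}

\subsection{Graphons}

We recall what we need from the theory of graph limits \cite{BCLSV,L}. A \emph{graphon} is a symmetric measurable function $W:\Omega^2\to[0,1]$ on an atomless standard probability space $(\Omega,\mu)$. Given a graph $Q$, assign independent points $x_v\in\Omega$ to its vertices. For each edge $uv$, independently record the answer $1$ with probability $W(x_u,x_v)$, and $0$ otherwise. We write $W[Q]$ for the resulting law on $\{0,1\}^{E(Q)}$. If $W$ is itself random, $W[Q]$ is the corresponding mixture. A graph $F$ on $[m]$ \emph{occurs} in $W$ if it has positive probability under $W[K_m]$.

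We identify graphons for which all the laws $W[Q]$ agree. The resulting space is compact under the cut metric, and convergence in it means convergence of all these laws. Graphs are regarded as step graphons in the usual way. A graph drawn from $W[K_n]$ converges in probability to $W$.

Let $\delta_1(U,W)$ be the infimum of $\|U-W'\|_1$ over copies $W'$ of $W$ on the space of $U$. It is at least the cut distance. We will use the following fact.

\begin{lemma}[Lov\'asz and Szegedy, \cite{LS}]\label{lsc}
If $U_i\to U$ and $W_i\to W$ in the cut metric, then $\delta_1(U,W)\le\liminf\delta_1(U_i,W_i)$.
\end{lemma}

\subsection{Limit sets}

We always let a tester begin by permuting the vertices at random. A tester with at most $q$ queries is then a distribution on a finite set, independent of $n$, of pairs $(Q,\mathcal A)$. Here $Q$ is a graph on $[2q]$ with at most $q$ edges, which is placed in the input by a random injection, and $\mathcal A\subseteq\{0,1\}^{E(Q)}$ is the set of accepted answers.

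\begin{lemma}\label{equiv}
If $\cP$ and $\cR$ are equivalent, then $q_\cP(2\eps)\le 3q_\cR(\eps)$.
\end{lemma}

\begin{proof}
Each query is a uniformly random pair. Hence an $\eps$-tester for $\cR_n$ with boundedly many queries accepts each member of $\cP_n$ with probability at least $2/3-o(1)$. For large $n$, graphs which are $2\eps$-far from $\cP_n$ are $\eps$-far from $\cR_n$. Take the majority of three runs.
\end{proof}

\begin{definition}
A \textbf{limit set} of $\cP$ is a closed set $\cL$ of graphons which is the Hausdorff limit, for the cut metric, of the sets $\cP_{n_i}$ along some sequence $n_i\to\infty$. Given $\cL$, we write $d(U)=\inf_{W\in\cL}\delta_1(U,W)$.
\end{definition}

Note that $d(U)=0$ if and only if $U\in\cL$. By compactness, every sequence $n_i\to\infty$ has a subsequence which defines a limit set. The limit sets of $\cP$ form a compact family in the Hausdorff metric. The next lemma is the source of all our lower bounds. We write $\TV$ for total variation distance.

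\begin{lemma}\label{indist}
Let $\cL$ be a limit set of $\cP$, and suppose $q=q_\cP(\eps)$ is finite. For $1\le j\le J$ let $W_j,U_j$ be random graphons taking finitely many values, with $W_j$ always in $\cL$. Suppose that
\[
\frac1J\sum_j\TV(W_j[Q],U_j[Q])\le\xi
\]
for every $Q$ with at most $q$ edges. Then $\Pr(d(U_j)\le\eps)\ge 1/3-\xi$ for some $j$.
\end{lemma}

\begin{proof}
For large $i$, choose an $\eps$-tester for $\cP_{n_i}$ with at most $q$ queries. Pass to a subsequence on which the distributions of $(Q,\mathcal A)$ converge, and let $a(U)$ be the mean of $U[Q](\mathcal A)$ under the limiting distribution. If graphs $G_i$ on $[n_i]$ converge to $U$, their acceptance probabilities converge to $a(U)$. For $U\in\cL$ we may take $G_i\in\cP_{n_i}$, so $a(U)\ge2/3$. If $d(U)>\eps$, then compactness and Lemma~\ref{lsc} show that $G_i$ is $\eps$-far for large $i$, so $a(U)\le1/3$. Therefore
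\[
\frac23-\xi\le\frac1J\sum_j\mathbb E\,a(U_j)\le\frac13+\frac1J\sum_j\Pr(d(U_j)\le\eps).\qedhere
\]
\end{proof}

We also need to return from limit sets to graphs. Call $\cP$ \emph{testable} if $q_\cP(\eps)$ is finite for all $\eps>0$. As $q_\cP$ is monotone, condition (2) of either Theorem~\ref{thmA} or Theorem~\ref{thmB} implies this.

\begin{lemma}\label{return}
Let $\cP$ be testable.
\begin{enumerate}
\item If $\cP_{n_i}\to\cL$, and graphs $G_i$ on $[n_i]$ converge to a member of $\cL$, then the distance from $G_i$ to $\cP_{n_i}$ tends to $0$.
\item Let $\cR^1,\dots,\cR^m$ be testable properties, each with a unique limit set. Suppose every limit set of $\cP$ is one of these. Then $\cP$ is equivalent to a property $\cR$ with $\cR_n\in\{\cR^1_n,\dots,\cR^m_n\}$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $G_i'\in\cP_{n_i}$ with the same limit. For fixed $\eps$, a tester with $q_\cP(\eps)$ queries accepts $G_i$ and $G_i'$ with probabilities differing by $o(1)$. So $G_i$ is eventually not $\eps$-far.

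For (2), let $\cR_n$ be a nearest $\cR^j_n$ to $\cP_n$. Every sequence $n_i\to\infty$ has a subsequence on which $\cP$ and some $\cR^j$ have the same limit set. By compactness and (1), applied to both properties, their Hausdorff distance tends to $0$ on this subsequence.
\end{proof}

\section{Good templates}

\subsection{Elementary definitions and properties}

\textbf{In this subsection, $\cL$ is a limit set of a property with $\liminf\eps^2q_\cP(\eps)=0$.} We show that $\cL$ is determined by the templates it contains. Part (2) below says that $\cL$ is flexible in the sense of \cite{LS}.

\begin{lemma}\label{flex}
Let $W\in\cL$ be defined on $(\Omega,\mu)$.
\begin{enumerate}
\item If $\nu$ is a probability measure absolutely continuous with respect to $\mu$, then $W$, viewed on $(\Omega,\nu)$, lies in $\cL$.
\item If a graphon $U$ on $(\Omega,\mu)$ agrees with $W$ wherever $W\in\{0,1\}$, then $U\in\cL$.
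\end{enumerate}
\end{lemma}

\begin{proof}
Write $q=q_\cP(\eps)$ and $N=\lceil C(1+\sqrt q)\rceil$, with $C$ a large constant. Two laws with likelihood ratio $1+O(1/N)$ have squared Hellinger distance $O(N^{-2})$. Products of at most $2q$ such pairs are therefore at total variation distance $O(\sqrt q/N)$, which is below $1/3$ when $C$ is large.

For (1), as $\cL$ is closed, we may assume $d\nu=e^fd\mu$ with $f$ bounded. Let $\mu_t$ be the probability measure proportional to $e^{tf}\mu$, and let $d_t$ be the value of $d$ at $W$ viewed on $(\Omega,\mu_t)$. Suppose that a graphon $V$ on $(\Omega,\mu_t)$ lies in $\cL$. Apply the preceding paragraph to the sample points. Lemma~\ref{indist} then shows that $V$, viewed on $(\Omega,\mu_{t+1/N})$, has $d(V)\le\eps$. The change of measure multiplies $\|W-V\|_1$ by at most $e^{c/N}$, where $c=4\|f\|_\infty$. Thus
\begin{equation}\label{gronwall}
d_{t+1/N}\le e^{c/N}d_t+\eps .
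\end{equation}
Since $d_0=0$, we get $d_1\le e^cN\eps$. The constants $c$ and $C$ do not depend on $\eps$, so $d_1=0$.

For (2), let $g$ be a bounded symmetric function on $\Omega^2$, and put
\[
T_tV=\frac{Ve^{tg}}{1-V+Ve^{tg}}.
\]
Then $T_sT_t=T_{s+t}$, and $|T_tV-T_tV'|\le e^{t\|g\|_\infty}|V-V'|$ for $t\geq0$. Given the sample points, the laws of each answer under $V$ and $T_{1/N}V$ have likelihood ratio $1+O(1/N)$. So $d(T_{1/N}V)\le\eps$ for $V\in\cL$. It follows that $d_t=d(T_tW)$ satisfies \eqref{gronwall} with $c=\|g\|_\infty$, and hence $T_1W\in\cL$. Finally, on the set $\{0<W<1\}$ take $g$ to be $\log\frac U{1-U}-\log\frac W{1-W}$, truncated to $[-m,m]$. Then $T_1W\to U$ in $L^1$ as $m\to\infty$.
\end{proof}

A template with a probability distribution on its labels defines a step graphon.

\begin{definition}
A template is \textbf{good} if its graphon lies in $\cL$ for some choice of positive weights.
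\end{definition}

By Lemma~\ref{flex}(1), the graphon of a good template lies in $\cL$ for all nonnegative weights. So a good template remains good when we delete or duplicate labels.

A \emph{partial template} is a template in which some diagonal entries are left undefined. We regard a graph as a partial template with no diagonal entries. Call a partial template $F$ \emph{approximable} if for every $\eta>0$ there are $W\in\cL$ and disjoint sets $S_u$ of positive measure, one for each label, such that $|W-F(u,v)|$ has mean at most $\eta$ on $S_u\times S_v$ whenever $F(u,v)$ is defined.

\begin{lemma}\label{extract}
\leavevmode
\begin{enumerate}
\item A graph which occurs in a member of $\cL$ is approximable.
\item An approximable partial template can be completed to a good template.
\item $\cL$ is the closure of the set of graphons of good templates.
\end{enumerate}
\end{lemma}

\begin{proof}
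(1) Let $F$ occur in $W\in\cL$, with $\Omega=[0,1]$. There are distinct points $x_u$ such that $(x_u,x_v)$ is a Lebesgue density point of $\{W>0\}$ for each edge $uv$, and of $\{W<1\}$ for each non-edge. Let the $S_u$ be short intervals of equal length centered at these points. On $S_u\times S_v$, for $u\neq v$, replace all values in $(0,1)$ by $F(u,v)$. The result lies in $\cL$ by Lemma~\ref{flex}(2), and the mean errors tend to $0$ with the length of the intervals.

(2) Let $F$ have $m$ labels. Fix $r$, and let $R$ be such that every graph on $R$ vertices has a clique or independent set of size $r$. Choose $W$ and the $S_u$ for some $\eta<(Rm)^{-2}$, and sample a graph from $W$ using $R$ points of each $S_u$. With positive probability it agrees with all defined entries of $F$. Hence, for some completion $H$ of $F$, the blow-up of $H$ with $r$ vertices per label occurs in $W$. By (1) this blow-up is approximable. Use Lemma~\ref{flex}(1) to give each of its $rm$ sets measure $1/(rm)$. This shows that $H$, with equal weights, has $d(H)\le1/(rm)$. Some completion works for infinitely many $r$, and is therefore good.

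(3) Any $W\in\cL$ is a limit of graphs of growing size which occur in it. Apply (1) and (2), and note that the diagonal entries do not affect the limit.
\end{proof}

\subsection{Mixing two rows}

\textbf{In this subsection, $\cL$ is a limit set of a property satisfying condition (2) of Theorem~\ref{thmA}.} The following lemma hides a modification at one of logarithmically many scales. Each vertex of the query graph is useful only at scales close to the reciprocal of its degree. A related logarithmic cost of non-adaptivity appears in work of Li, Wang and Woodruff on matrices of rank one \cite{LWW}.

\begin{lemma}\label{mix}
Let $H$ be a good template, and let $o,z,z'$ be labels with $H(o,z)=H(o,z')$. For each label $u$ choose $\phi(u)\in\{H(u,z),H(u,z')\}$. Then $H$ extends to a good template with one new label $\zeta$, such that $H(u,\zeta)=\phi(u)$ for every old label $u$.
\end{lemma}

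\begin{proof}
Let $H$ have $m$ labels, and fix $\theta>0$. Let $\eps\to0$ along a sequence on which $q=q_\cP(\eps)$ is $o(\eps^{-1}\log(1/\eps))$. For $1\le j\le J=\lfloor\frac14\log_2(1/\eps)\rfloor$, put
\[
\alpha_j=2^{-j-1},\qquad\beta_j=\frac{\eps}{\theta\alpha_j}.
\]
Then $\beta_j\le2\eps^{3/4}/\theta\le\alpha_j$ when $\eps$ is small.

Partition $\Omega$ into sets $O,M,L$ of measures $1-\alpha_j-\beta_j$, $\alpha_j$ and $\beta_j$. Give $O$ the label $o$. Divide $M$ into $m$ equal parts $M_u$, one with each label $u$, and divide $L$ into halves labelled $z$ and $z'$. This defines a graphon $W_j\in\cL$. Let $U_j$ agree with $W_j$, except that on $L\times M_u$ and its transpose it equals $\frac12(H(u,z)+H(u,z'))$.

Let $Q$ have at most $q$ edges. For each vertex of $Q$, reveal which of the sets $O$, $M_u$, $L$ contains its sample point, but not which half of $L$. Suppose that no edge of $Q$ has both ends in $L$, and that no vertex in $L$ has two neighbors in $M$. Then the conditional laws of the answers under $W_j$ and $U_j$ agree. Indeed, answers between $L$ and $O$ do not depend on the half, so the half containing a given point affects at most one answer. Therefore
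\[
\TV(W_j[Q],U_j[Q])\le q\beta_j^2+\sum_{v}\beta_j\min\{1,\alpha_j^2\deg(v)^2\}.
\]
Summing two geometric series gives $\sum_j\min\{1/\alpha_j,\alpha_jD^2\}\le4D$ for any $D\geq 0$. Since the degrees of $Q$ sum to at most $2q$, we obtain
\[
\frac1J\sum_j\TV(W_j[Q],U_j[Q])\le\frac{4q\eps^{3/2}}{\theta^2}+\frac{8q\eps}{\theta J}=o(1).
\]
By Lemma~\ref{indist}, for small $\eps$ there are $j$ and $W\in\cL$ with $\|W-U_j\|_1\le2\eps=2\theta\alpha_j\beta_j$.

The mean of $|W-U_j|$ is at most $2\theta m^2$ on each $M_u\times M_v$, and at most $2\theta m$ on each $L\times M_u$. On the latter set $U_j$ is either $\phi(u)$ or $1/2$. If it is $1/2$, then $W\in\{0,1\}$ on at most a fraction $4\theta m$ of the set, and Lemma~\ref{flex}(2) lets us change $W$ to $\phi(u)$ on the remainder. As $\theta$ was arbitrary, the desired extension, with $H(\zeta,\zeta)$ undefined, is approximable. Now apply Lemma~\ref{extract}(2).
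\end{proof}

\begin{proposition}\label{nine}
Either $\cL$ is the set of all graphons, or the blow-ups of each good template form one of the four basic elementary classes. In the latter case $\cL$ is the limit set of an elementary class.
\end{proposition}

\begin{proof}
Consider the following condition on a template:
\begin{equation}\label{twin}
H(o,z)=H(o,z')\quad\Longrightarrow\quad H(z,z)=H(z,z')=H(z',z').
\end{equation}
Suppose it fails for some labels $o,z,z'$ of a good template. Then in Lemma~\ref{mix} we can choose $\phi(z)\ne\phi(z')$. Apply the lemma repeatedly with such a choice, adding labels $\zeta_1,\zeta_2,\dots$. Since $H(\zeta_i,z)\ne H(\zeta_i,z')$, the value $\phi(\zeta_i)$ is unrestricted at every later step. So every graph can be completed to a good template, and $\cL$ contains all graphons.

Now let $H$ satisfy \eqref{twin}. If $H(z,z)\ne H(z',z')$, then $H(z,z')$ equals one of them, say $H(z,z)$, and \eqref{twin} fails with $o=z$. So the diagonal has a constant value $c$. By \eqref{twin}, the relation $H(u,v)=c$ is transitive, and hence is an equivalence relation. It has at most two classes, as three inequivalent labels would violate \eqref{twin}. The choice of $c$ and of one or two classes gives the four basic classes. The last assertion follows from Lemma~\ref{extract}(3).
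\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

We first recall the standard testers for the elementary classes. Empty graphs are tested by querying $O(1/\eps)$ random pairs. In a complete bipartite graph, every triple of vertices spans an even number of edges. Conversely, for any vertex $o$ of any graph $G$, consider the complete bipartite graph having the neighborhood of $o$ as one part. It differs from $G$ exactly at the pairs $uv$ for which $\{o,u,v\}$ spans an odd number of edges. So in an $\eps$-far graph at least an $\eps$ fraction of the triples are odd, and $O(1/\eps)$ random triples suffice. The other two basic classes are complements of these. All four testers have one-sided error, so we may test a union by amplifying each tester and accepting if any one accepts.

With Lemma~\ref{equiv}, this proves that (3) implies (1). Clearly (1) implies (2). Finally, (2) implies (3) by Proposition~\ref{nine} and Lemma~\ref{return}(2). \qed

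\section{Blow-ups and split graphs}

\subsection{A key coupling}

\textbf{In this subsection, $\cL$ is a limit set of a property with $\liminf\eps^{4/3}q_\cP(\eps)=0$.} We do not assume that it avoids split graphs. The next lemma extends the argument used in \cite{GR} for unions of cliques, in which many small blocks are each seen only through a few queries. It is important for us that the blocks may be random.

Fix a probability space $\Omega_0$ partitioned into finitely many \emph{colors}. A \emph{block} is a graphon on $\Omega_0$. Given $k$ blocks, we form a graphon on $[k]\times\Omega_0$ by placing the $i$th block on the copy $\{i\}\times\Omega_0$. Between distinct copies we use a \emph{background}, meaning a symmetric $\{0,1\}$-valued function of the two copies and the two colors.

\begin{lemma}\label{stars}
Let $X$ and $Y$ be random blocks taking finitely many values. Assume that:
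\begin{enumerate}
\item for every $k$ there is a background with which any $k$ values of $X$ form a member of $\cL$;
\item for every star $Q$, the laws $X[Q]$ and $Y[Q]$ agree conditionally on the colors of the sample points.
\end{enumerate}
Then every value taken by $Y$ with positive probability lies in $\cL$.
\end{lemma}

\begin{proof}
Let $Y_0$ be a value of probability $p>0$, and fix $\theta>0$. Let $\eps\to0$ along a sequence on which $q=q_\cP(\eps)=o(\eps^{-4/3})$, and put $k=\lceil\theta/\eps\rceil$. With the background from (1), form $W$ from $k$ independent copies of $X$, and $U$ from $k$ independent copies of $Y$.

Let $Q$ have at most $q$ edges, and reveal the copy and color of each sample point. This determines the answers between distinct copies, and the answers inside different copies are conditionally independent. The edges of $Q$ inside one copy form a star, unless they include two disjoint edges or a triangle. Since $Q$ has at most $q^{3/2}$ triangles, (2) gives
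\[
\TV(W[Q],U[Q])\le q^2/k^3+q^{3/2}/k^2=o(1).
\]
By Lemma~\ref{indist}, $d(U)\le\eps$ with probability at least $1/3-o(1)$. With probability $1-o(1)$, at least $pk/2$ blocks of $U$ equal $Y_0$. Fix an outcome with both properties, and a graphon $V\in\cL$ with $\|U-V\|_1\le2\eps$. On the square of some copy carrying $Y_0$, the integral of $|U-V|$ is at most $4\eps/(pk)$. The restriction of $V$ to this copy lies in $\cL$ by Lemma~\ref{flex}(1). Thus $d(Y_0)\le4\eps k/p\le8\theta/p$, and $\theta$ was arbitrary.
\end{proof}

\begin{example}\label{halves}
Use one color, and let $X$ consist of two halves, with a value $c\in\{0,1\}$ inside each half and $1-c$ between them. The answers on a star are independent fair bits, as they are for the constant block $1/2$. So if $X$ satisfies hypothesis (1), then the constant $1/2$ lies in $\cL$. By Lemma~\ref{flex}(2), $\cL$ then contains every graphon.
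\end{example}

\begin{proposition}\label{rows}
If good templates can have arbitrarily many distinct rows, then $\cL$ contains every limit of split graphs of growing size.
\end{proposition}

\begin{proof}
We start with a standard Ramsey argument (compare \cite{DOOV}). Given many distinct rows, choose a column on which they are not all equal. Record this column and a row with its minority value, breaking ties arbitrarily. Continue with the rows having the other value. Reverse the order of the recorded pairs, apply Ramsey's theorem, and duplicate labels where necessary. For every $N$ we obtain a good template on labels $a_1,\dots,a_N,b_1,\dots,b_N$ such that, for $i<j$,
\begin{gather*}
H(a_i,a_j)=\alpha,\quad H(b_i,b_j)=\beta,\quad H(a_i,b_j)=\lambda,\quad H(a_j,b_i)=\lambda',
\end{gather*}
and for all $i$,
\[
H(a_i,a_i)=\alpha_0,\quad H(b_i,b_i)=\beta_0,\quad H(a_i,b_i)=1-\lambda.
\]
We may take the six constants to be independent of $N$. If $\alpha_0\ne\alpha$, then Example~\ref{halves} applies to the blocks $\{a_{2i-1},a_{2i}\}$, and $\cL$ contains all graphons. The same holds if $\beta_0\ne\beta$. So assume $\alpha_0=\alpha$ and $\beta_0=\beta$.

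Use two colors $A$ and $B$ of measure $1/2$. All our blocks will equal $\alpha$ on $A^2$ and $\beta$ on $B^2$, so we describe them on $A\times B$. Let $X$ be, with equal probabilities, the indicator that the point of $B$ lies in a fixed half of $B$, or the indicator that the point of $A$ lies in a fixed half of $A$. In the $i$th copy, the first value is realized by the labels $a_{2i-1},b_{2i-1},b_{2i}$, and the second by $a_{2i-1},a_{2i},b_{2i}$. The entries between distinct copies do not depend on these choices. So hypothesis (1) of Lemma~\ref{stars} holds.

Let $Y$ be the constant $1/2$, $0$ or $1$ on $A\times B$, with probabilities $1/2$, $1/4$ and $1/4$. Consider the answers between the center of a star and its leaves of the other color. Under both $X$ and $Y$, with probability $1/2$ they are independent fair bits, and with probability $1/2$ they all equal a single fair bit. So hypothesis (2) holds as well.

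The block equal to $1/2$ on $A\times B$ therefore lies in $\cL$. By Lemma~\ref{flex}, so does every graphon equal to $\alpha$ on $A^2$ and $\beta$ on $B^2$, for any partition $\Omega=A\sqcup B$. If $\alpha\ne\beta$, this proves the proposition, as $\cL$ is closed. If $\alpha=\beta$, divide $A$ and $B$ into $k$ parts $A_i$ and $B_i$, each of measure $1/(2k)$. Take the value $1-\alpha$ between $A_i$ and $B_i$, and $\alpha$ elsewhere. Example~\ref{halves} now shows that $\cL$ contains all graphons.
\end{proof}

\begin{remark}\label{rest}
The proof produces all graphons whenever $\alpha_0=\beta_0$. Suppose that $\cL$ is not the set of all graphons. It follows that, in any good template, the labels with a given diagonal value induce a template with boundedly many distinct rows. Thus every blow-up of a good template has a partition into boundedly many cliques and independent sets, in which two parts of the same kind are joined completely or not at all.
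\end{remark}

\subsection{The hyperbolic tester}\label{hyp}

Both of our remaining upper bounds use the following tester for a hereditary class. Sample independent uniform vertices $x_1,\dots,x_T$, where $T=\lceil C/\eps\rceil$. Query the pairs $x_ax_b$ with $a<b$ and $ab\le T$. Accept if two sampled vertices coincide, or if the answers agree with some graph on $[T]$ in the class. This tester has one-sided error and makes $O(\eps^{-1}\log(1/\eps))$ queries. Query patterns with many scales were already used in \cite{GR,AG}. Our point is that $C$ can be a constant.

In the analysis, $G$ is a symmetric $\{0,1\}$-valued function on $V=[n]$, and $\mu$ is the uniform measure. Coincidences have probability $o(1)$ as $n\to\infty$, so we ignore that clause and prove rejection with probability at least $3/4$. We divide the sample into boundedly many interleaved sequences, and define the \emph{time} of a point to be its position in its own sequence. By taking $C$ large, we may assume that two points are queried together whenever the product of their times is $O(1/\eps)$.

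We call an event \emph{likely} if its probability can be brought as close to $1$ as desired by increasing constants independent of $\eps$ and $G$. We use two observations about a sequence not yet examined. Its first point in a set of measure $w$ is uniform in that set, and likely has time $O(1/w)$. Also, for any function $f\ge0$ on $V$, independence gives
\begin{equation}\label{early}
\Pr(\text{some point $x$ has time at most }f(x))\ge1-\exp\Big(-\int\lfloor f\rfloor\,d\mu\Big).
\end{equation}

\begin{proposition}\label{blowup}
Let $\cH$ be a nonempty family of templates with at most $h$ labels. For some $C=C(h)$ and all large $n$, the hyperbolic tester is an $\eps$-tester for the blow-ups of members of $\cH$.
\end{proposition}

\begin{proof}
Let $G$ be $\eps$-far. Define a pseudometric and a clustering cost by
\[
\rho(u,v)=\mu\{w:G(u,w)\ne G(v,w)\},\qquad\cost(S)=\int\rho(u,S)\,d\mu(u).
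\]
Put $\gamma=\kappa\eps$, where $\kappa=\kappa(h)\le1/8$ will be chosen in the second case.

\emph{Case 1: $\cost(S)>\gamma$ whenever $1\le|S|\le h$.} We choose points with a bias proportional to their distance from those already chosen, as in the seeding method of Arthur and Vassilvitskii \cite{AV}. We claim that it is likely that there are sample points $u_0,\dots,u_h$ and radii $r_i>0$ such that
\begin{equation}\label{seeds}
u_i\text{ has time }O(r_i/\gamma),\qquad r_i\,\mu(B_i)\le\frac\gamma{2h},\qquad\rho(u_i,u_j)\ge\max\{r_i,r_j\}\ \ (i\ne j).
\end{equation}
Here $B_i$ is the open ball of radius $r_i$ about $u_i$.

Let $u_0$ be a point of time $1$, with $r_0=\gamma/(2h)$. Suppose $S=\{u_0,\dots,u_{j-1}\}$ has been chosen, with $j\le h$. Put $D=\cost(S)>\gamma$, and let $E$ be the complement of $B_0\cup\dots\cup B_{j-1}$. The balls contribute at most $\gamma/2$ to the cost, so $\int_E\rho(u,S)\,d\mu\ge D/2$. Apply \eqref{early} to the function equal to $K\rho(u,S)/D$ on $E$ and to $0$ elsewhere, with $K$ a large constant. Its floor has integral at least $K/2-1$. So a new sequence likely contains a point $u_j\in E$ of time at most $Ks/D$, where $s=\rho(u_j,S)$. Set
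\[
r_j=\frac{\gamma s}{4hD}\le\frac s2.
\]
All points of $B_j$ are at distance at least $s/2$ from $S$, so $\mu(B_j)\le2D/s$. This gives the first two conditions in \eqref{seeds}. The third holds because $u_j\in E$ and $r_j\le s$.

For each $i\ne j$, one further sequence likely contains a point $w$ of time $O(1/\rho(u_i,u_j))$ with $G(u_i,w)\ne G(u_j,w)$. By \eqref{seeds}, both pairs are queried. The points $u_0,\dots,u_h$ then need distinct labels, and the tester rejects.

\emph{Case 2: $\cost(S)\le\gamma$ for some $S$ with $1\le|S|\le h$.} Partition $V$ according to a nearest point of $S$, into nonempty parts $V_i$ of measures $w_i$. Let $M(i,j)$ be a majority value of $G$ on $V_i\times V_j$, chosen symmetrically, and let $p_{ij}$ be the frequency of the other value. Choose $u,v$ at random, and then $u',v'$ at random from their respective parts. Each of the events $G(u,v)\ne G(u',v)$ and $G(u',v)\ne G(u',v')$ has probability at most $2\gamma$. Hence
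\[
\sum_{i,j}w_iw_jp_{ij}\le\sum_{i,j}w_iw_j\,2p_{ij}(1-p_{ij})\le4\gamma.
\]
Call $(i,j)$ \emph{heavy} if $w_iw_j\ge\eps/(2h^2)$, allowing $i=j$. For heavy pairs, $p_{ij}\le8h^2\kappa$.

From each of $h+1$ sequences take the first point in each $V_i$. These likely have times $O(1/w_i)$, in which case any two of them belonging to a heavy pair of parts are queried together. Choose $\kappa$ so small that all these answers agree with $M$ with probability at least $9/10$.

Suppose this happens, and the answers agree with a blow-up of some $H\in\cH$. For each $i$, some label $\sigma(i)$ is given to two of the $h+1$ points chosen in $V_i$. Then $H(\sigma(i),\sigma(j))=M(i,j)$ for all heavy pairs, including the diagonal ones. Giving all of $V_i$ the label $\sigma(i)$ produces a blow-up within distance $4\gamma+\eps/2\le\eps$ of $G$. This is a contradiction, so the tester rejects.
\end{proof}

\subsection{The proof of Theorem~\ref{thmB}}

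Proposition~\ref{blowup} and Lemma~\ref{equiv} show that (3) implies (1), and (1) clearly implies (2). Assume (2). Since $\cP$ avoids split graphs, compactness and Lemma~\ref{return}(1) show that no limit set contains every limit of split graphs. By Proposition~\ref{rows}, the good templates of each limit set have boundedly many distinct rows.

This bound is uniform over the limit sets. Otherwise choose limit sets $\cL_i$ whose bounds tend to infinity, converging to a limit set $\cL$. A template with at least $r$ distinct rows contains one with the same property and at most $r^2$ labels: keep $r$ distinct rows, and a column separating each pair. So, for each $r$, a single such template is good for infinitely many $\cL_i$. It is then good for $\cL$, which contradicts the bound for $\cL$.

Let $h$ be the uniform bound, and let $\cL$ be any limit set. Labels with equal rows can be merged. So, by Lemma~\ref{extract}(3), $\cL$ is the set of all weighted graphons of some family $\cH$ of templates with at most $h$ labels. This is the unique limit set of the class of blow-ups of members of $\cH$. There are finitely many such classes, and they are testable by Proposition~\ref{blowup}. Lemma~\ref{return}(2) now gives (3). \qed

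\subsection{Applications}

\begin{proof}[The proof of Corollary~\ref{corC}]
Suppose first that a limit set of $\cP$ is that of an elementary class. Its members are $\{0,1\}$-valued, and after complementing we may assume that it contains the constant $0$. For $\eps<1/4$, the constant graphon $U=2\eps$ has $d(U)\ge2\eps$. With $q$ queries, the laws of the answers for $0$ and $U$ are at distance at most $2\eps q$. Lemma~\ref{indist} gives $q_\cP(\eps)\ge1/(6\eps)$.

A property which avoids split graphs and satisfies the conditions of Theorem~\ref{thmA} has such a limit set. Part (1) therefore follows from Theorems~\ref{thmA} and~\ref{thmB}. The elementary case of part (2) follows in the same way.

If the blow-ups of $H$ do not form an elementary class, the upper bound is Proposition~\ref{blowup}. Their limit set contains the graphon of $H$, but not the constant $1/2$. The conclusion of Proposition~\ref{nine} thus fails, and so does condition (2) of Theorem~\ref{thmA}. This is the lower bound.
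\end{proof}

For split graphs we use the following special case of the testability of dense constraint systems.

\begin{theorem}[Alon and Shapira, \cite{AS}]\label{csp}
For every $c>0$ there is an $s$ such that the following holds for all large $N$. Put an arbitrary constraint on each pair of $N$ Boolean variables. If every assignment violates at least $cN^2$ constraints, then the constraints among $s$ random variables are unsatisfiable with probability at least $9/10$.
\end{theorem}

\begin{proof}[The proof of Theorem~\ref{thmD}]
A limit set of the split graphs contains the graphon of a clique on half the space. It omits the constant $1/2$, since the $4$-cycle occurs in none of its members. The lower bound follows from Proposition~\ref{nine}, as above.

For the upper bound we use the hyperbolic tester, with the conventions of Section~\ref{hyp}. Given a partition $V=A\sqcup B$, a \emph{violation} is a pair in $A^2$ where $G=0$, or a pair in $B^2$ where $G=1$. Let $G$ be $\eps$-far from split. Choose a partition whose set $\Phi$ of violations has the least measure $\eta$, so that $\eta>\eps$. In particular, any two points of time $O(\eta^{-1/2})$ are queried together.

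Let $\delta(u)=\mu\{v:(u,v)\in\Phi\}$, and put $c=10^{-3}e^{-100}$. Since $\int_0^\infty\mu\{\delta>\tau\}\,d\tau=\eta$, there is a $\tau$ with
\[
c\sqrt\eta\le\tau\le10^{-3}\sqrt\eta,\qquad\tau\,\mu\{\delta>\tau\}\le\eta/100.
\]
Write $Z=\{\delta>\tau\}$ and $R=V\setminus Z$. Note that $\mu(Z)=O(\sqrt\eta)$.

For $u\in Z$, let $p(u)$ be the measure of its neighbors in $R\cap B$, and $p'(u)$ that of its non-neighbors in $R\cap A$. Suppose $p(u)\ge2\tau$. Two random neighbors of $u$ in $R\cap B$ are then non-adjacent with probability at least $1/2$. So boundedly many new sequences likely contain two non-adjacent neighbors of $u$ of time $O(1/p(u))$, which is $O(\eta^{-1/2})$. If $u$ is a sample point of time $O(p(u)/\eta)$, all three pairs are queried, and the answers \emph{force} $u$ into the clique. In the same way, if $p'(u)\ge2\tau$ and $u$ has time $O(p'(u)/\eta)$, then it is likely forced into the independent set. Put
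\[
m(u)=\min\{p(u),p'(u)\},\qquad D=\{u\in Z:m(u)\ge2\tau\}.
\]

\emph{Case 1: $\Phi\cap R^2$ has measure at least $\eta/4$.} By the symmetry between edges and non-edges, assume that $\Psi=\Phi\cap(R\cap B)^2$ has measure $\psi\ge\eta/8$. Take the first $s=\lceil K/\sqrt\eta\rceil$ points of four sequences, with $K$ large. The number of pairs of $\Psi$ between the first two has mean $s^2\psi$ and variance at most $s^2\psi+2s^3\tau\psi$. So it is likely at least $s^2\psi/2$, and the same holds for the last two sequences. This gives at least $s^4\psi^2/4$ quadruples consisting of two pairs of $\Psi$.

An edge between the two pairs of such a quadruple lies in $\Phi$. The expected number of quadruples having one is therefore at most $4s^4\eta\tau^2\le256\cdot10^{-6}s^4\psi^2$. By Markov's inequality, with probability at least $99/100$ there are fewer than $s^4\psi^2/4$ of them. The tester then sees two disjoint edges as an induced subgraph, and rejects.

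\emph{Case 2: $\int_Dm\,d\mu\ge c^2\eta$.} For large $K$ we have $Km/\eta\ge1$ on $D$, so $\int_D\lfloor Km/\eta\rfloor\,d\mu\ge Kc^2/2$. By \eqref{early}, there is likely a sample point $u\in D$ of time $O(m(u)/\eta)$. It is likely forced into both sides, and the tester rejects.

\emph{Case 3: neither of the above holds.} Let $Z'=Z\setminus D$. Call the placement of a vertex $u\in Z'$ \emph{admissible} if it is in the clique when $p(u)\ge2\tau$, and in the independent set when $p'(u)\ge2\tau$. Every vertex of $Z'$ has an admissible placement. Extend an admissible partition of $Z'$ to $V$ by keeping the original partition on $R$, and placing each $u\in D$ so that its violations with $R$ have measure $m(u)$. We have $\mu(D)\le c^2\eta/(2\tau)$, so $2\mu(D)\mu(Z)\le\eta/100$. The violations outside $Z'\times Z'$ therefore have measure at most
\[
\frac\eta4+2\big(c^2\eta+2\tau\mu(Z)\big)+2\mu(D)\mu(Z)<\frac\eta2.
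\]
By the minimality of $\eta$, every admissible partition has violations of measure at least $\eta/2$ inside $Z'\times Z'$. Thus $\mu(Z')=\Theta(\sqrt\eta)$. For large $n$, the violations make up at least a fixed positive fraction of the pairs of distinct vertices of $Z'$.

Put on each such pair the constraint that both placements be admissible and that the pair not be a violation. Correcting an inadmissible placement cannot increase the number of violated constraints, so Theorem~\ref{csp} applies. With probability at least $9/10-o(1)$, a bounded number of random points of $Z'$ have no admissible partition without violations. Take these to be the first points in $Z'$ of separate sequences. They likely have times $O(\eta^{-1/2})$, so that all their pairs are queried. Since $\tau\geq c\sqrt\eta$, each is also likely forced to be placed admissibly. The tester therefore rejects with probability at least $3/4$.
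\end{proof}

\begin{thebibliography}{BCLSV}

\bibitem[AFNS]{AFNS} N. Alon, E. Fischer, I. Newman and A. Shapira, \emph{A combinatorial characterization of the testable graph properties: it's all about regularity}, SIAM J. Comput. 39 (2009).

\bibitem[AS]{AS} N. Alon and A. Shapira, \emph{Testing satisfiability}, J. Algorithms 47 (2003).

\bibitem[AV]{AV} D. Arthur and S. Vassilvitskii, \emph{k-means++: the advantages of careful seeding}, Proceedings of SODA 2007.

\bibitem[AG]{AG} L. Avigad and O. Goldreich, \emph{Testing graph blow-up}, Proceedings of APPROX--RANDOM 2011.

\bibitem[BCLSV]{BCLSV} C. Borgs, J. Chayes, L. Lov\'asz, V. T. S\'os and K. Vesztergombi, \emph{Convergent sequences of dense graphs I: subgraph frequencies, metric properties and testing}, Adv. Math. 219 (2008).

\bibitem[CSY]{CSY} G. Carenini, C. Seth and Y. Yoshida, \emph{A quantitative container characterization of one-sided testability}, arXiv:2608.01523.

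\bibitem[DOOV]{DOOV} G. Ding, B. Oporowski, J. Oxley and D. Vertigan, \emph{Unavoidable minors of large 3-connected binary matroids}, J. Combin. Theory Ser. B 66 (1996).

\bibitem[GS]{GS} L. Gishboliner and A. Shapira, \emph{Polynomial property testing}, arXiv:2508.16878.

\bibitem[G]{G} O. Goldreich, \emph{Open problems in property testing of graphs}, manuscript, 2021.

\bibitem[GGR]{GGR} O. Goldreich, S. Goldwasser and D. Ron, \emph{Property testing and its connection to learning and approximation}, J. ACM 45 (1998).

\bibitem[GR]{GR} O. Goldreich and D. Ron, \emph{Algorithmic aspects of property testing in the dense graphs model}, SIAM J. Comput. 40 (2011).

\bibitem[H]{H} J. Hurwitz, \emph{A nearly-quadratic gap between adaptive and non-adaptive property testers}, arXiv:1102.5309.

\bibitem[LWW]{LWW} Y. Li, Z. Wang and D. Woodruff, \emph{Improved testing of low rank matrices}, Proceedings of KDD 2014.

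\bibitem[L]{L} L. Lov\'asz, \emph{Large networks and graph limits}, AMS Colloquium Publications 60, 2012.

\bibitem[LS]{LS} L. Lov\'asz and B. Szegedy, \emph{Testing properties of graphs and functions}, Israel J. Math. 178 (2010), arXiv:0803.1248.

\end{thebibliography}

\end{document}
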